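\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremzero}{Theorem 0}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\newcommand{\dF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Nonzero coefficients of powers of polynomials]
{Extremal growth rates in counting nonzero coefficients of powers of a polynomial modulo a prime}
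\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p$ and a polynomial $f$ over $\dF_p$ let $N_f(M)$ be the total number of nonzero coefficients of $1,f,\ldots,f^{M-1}$.
By the work of Willson (1987), $N_f(p^t)$ grows like $\lambda(f)^t$, where $\log_p\lambda(f)$ is the fractal dimension of the linear cellular automaton defined by $f$.
Garbe (\textit{Patterns in the coefficients of powers of polynomials over a finite field}, 2013) conjectured for $p=2$ that, monomials aside, the two smallest values of $\lambda(f)$ are $3$ and $1+\sqrt5$, that they are attained essentially only by $1+x$ and $1+x+x^2$, and that $\lambda(f)$ can be arbitrarily close to $4$.
We prove these conjectures.
Moreover, we show that $4-\lambda(f)=k^{-1+o(1)}$ for almost all $f$ of degree $k$, and that no polynomial achieves a better exponent.
The latter result extends to all primes and to any number of variables.
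\end{abstract}

\maketitle

\section{Introduction}
Counting the coefficients of a power of a polynomial that are not divisible by a prime $p$ is an old problem.
For $(1+x)^n$ it was solved by Glaisher~\cite{G1899} in the case $p=2$ and by Fine~\cite{F1947} in general: the answer is $\prod_i(n_i+1)$, where the $n_i$ are the base-$p$ digits of $n$.
In particular, the first $p^t$ rows of Pascal's triangle contain exactly $\binom{p+1}2^t$ entries not divisible by $p$.

Other polynomials came into view in the 1980s, through the work of Wolfram~\cite{Wo1983} and Willson~\cite{W1984,W1987a,W1987b} on cellular automata.
Multiplication by $f\in\dF_p[x]$ is a linear cellular automaton, and $1,f,f^2,\ldots$ is the orbit of a single nonzero cell.
Methods for counting the coefficients of $f^n$ for a given $f$ were also developed by Moshe~\cite{M2005} and by Amdeberhan and Stanley~\cite{AS2008}.
Many examples are worked out by Finch, Sebah and Bai~\cite{FSB2008} and, in several variables, by Sloane~\cite{S2015}.

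The present paper is about the range of growth rates that occur when $f$ varies.
Let $\wt(g)$ be the number of nonzero coefficients of a polynomial $g$, and set
\[N_f(M)=\sum_{0\le n<M}\wt(f^n).\]
\begin{theoremzero}[Willson~\cite{W1987b}]
For nonzero $f\in\dF_p[x]$ the limit
\[\lambda(f)=\lim_{t\to\infty}N_f(p^t)^{1/t}\]
exists and is the Perron--Frobenius eigenvalue of a matrix with nonnegative integer entries.
\end{theoremzero}
We call $\lambda(f)$ the \emph{growth rate} of $f$.
The exponent $\log_p\lambda(f)$ is the dimension of the fractal obtained by rescaling the space-time diagram of the automaton~\cite{W1987a}.
For $p=2$ the two best known cases are
\[\lambda(1+x)=3\quad\text{and}\quad\lambda(1+x+x^2)=1+\sqrt5,\]
which are the growth rates of Wolfram's rules $90$ and $150$.

Garbe~\cite[Section~3.3]{G2013} noted that, for integers $u\ge0$ and $c,e\ge1$,
\begin{equation}\label{eqn:similar}
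\lambda\bigl(x^uf(x^e)^c\bigr)=\lambda(f).
\end{equation}
(Only the exponent $c$ needs an argument, and we have $N_{f^c}(M)\le N_f(cM)\le c\wt(f)^cN_{f^c}(M)$.)
He computed $\lambda(f)$ for $p=2$ and $\deg f\le9$, and was led to the following conjectures for polynomials other than monomials.
\begin{enumerate}[(A)]
\item We have $\lambda(f)\ge3$, with equality only for the polynomials obtained from $1+x$ as in~\eqref{eqn:similar}.
\item If $\lambda(f)>3$, then $\lambda(f)\ge1+\sqrt5$, with equality only for the polynomials obtained in this way from $1+x+x^2$.
\item The value $\lambda(f)$ can be arbitrarily close to $4$.
\end{enumerate}
He also proved that $\lambda(f)\le4(1-2^{-s-2})^{1/(s+1)}$ if $\deg f\le2^s$, which amounts to $4-\lambda(f)\gg1/(k\log k)$ in degree $k\ge2$.
We are not aware of later progress on these questions.
The matrix in Theorem~0 can be computed for each $f$, but its size is unbounded as $f$ varies, so no finite computation of this kind decides them.

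Our first theorem (Theorem~\ref{thm:small} below) settles (A) and (B).
\begin{theorem*}
Assume that $f\in\dF_2[x]$ has at least two terms.
Then $\lambda(f)>1+\sqrt5$, unless $f=x^u(1+x^e)^c$, in which case $\lambda(f)=3$, or $f=x^u(1+x^e+x^{2e})^c$, in which case $\lambda(f)=1+\sqrt5$.
\end{theorem*}
The second one (Theorem~\ref{thm:large}) shows that the behaviour predicted in~(C) is in fact typical.
We state it for $d$ variables, where $\lambda(f)$ is defined in the same way and the trivial upper bound is $p^{d+1}$.
\begin{theorem*}
Let $p$ be a prime, $d\ge1$ and $k\ge2$.
Among the polynomials $f\in\dF_p[x_1,\ldots,x_d]$ of degree at most $k$ in each variable, a proportion of at least $1-1/k$ satisfies
\[\frac1{8pk}\le1-\frac{\lambda(f)}{p^{d+1}}\le C\,\frac{(\log k)^{1/d}}k,\]
where $C$ depends only on $p$ and $d$.
The left inequality holds for all $f\neq0$.
\end{theorem*}
\begin{corollary*}
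Let $\Lambda(k)$ be the largest growth rate of a polynomial in $\dF_2[x]$ of degree at most $k$, where $k\ge2$.
Then
\[\frac1{4k}\le4-\Lambda(k)\ll\frac{\log k}k.\]
\end{corollary*}
Besides these results, we prove the analogue of~(A) for every prime (Theorem~\ref{thm:pascal}), and we give an explicit sequence of polynomials for~(C) (Proposition~\ref{prp:explicit}).

Three ingredients come from earlier work.
The digit operators of Section~\ref{sec:rec} are the standard ones, familiar from Christol's theorem~\cite{C1979}; compare also~\cite{AS2008,M2005}.
The inequality in Theorem~\ref{thm:pascal} rests on the weight-retaining property of Massey, Costello and Justesen~\cite{MCJ1973}.
Finally, in Proposition~\ref{prp:transversal} we tolerate a small loss of rank in a random matrix in order to afford a large union bound.
This idea is used for Reed--Solomon codes by Guo and Zhang~\cite{GZ2023} and by Alrabiah, Guruswami and Li~\cite{AGL2024}.

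\begin{notation}
We write $K=\dF_p(x_1,\ldots,x_d)$ and $x^j=x_1^{j_1}\cdots x_d^{j_d}$.
The set of polynomials of degree at most $k$ in each variable is denoted by $\cP_k$.
If $q$ is a power of $p$, then $K^q$ is the subfield of $q$-th powers, and $J_q=\{0,\ldots,q-1\}^d$.
The monomials $x^j$ with $j\in J_q$ form a basis of $K$ over $K^q$, and $\norm g_q$ is the number of nonzero coordinates of $g\in K$ in this basis.
For a polynomial $g$, this is the number of residue classes modulo $q$ containing an exponent of $g$.
Multiplication by a monomial or by a nonzero element of $K^q$ does not change $\norm g_q$.
\end{notation}

\smallskip\noindent
\textit{Plan of the paper.}
Section~\ref{sec:rec} recalls how $\lambda(f)$ is obtained by counting words, and Section~\ref{sec:examples} illustrates this by a family of examples.
Sections~\ref{sec:small} and~\ref{sec:pascal} deal with small growth rates, and Section~\ref{sec:large} with large ones.
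There the theorems are deduced from auxiliary statements, whose proofs are collected in Section~\ref{sec:proofs}.

\subsection{A recurrence for the coefficients of $f^n$}\label{sec:rec}
Fix $k\ge1$ and a nonzero $f\in\cP_k$.
For each letter $(a,b)$ of the alphabet $\Sigma=\{0,\ldots,p-1\}\times J_p$ we define an additive map $A_{(a,b)}:K\to K$ by
\[f^ah=\sum_{b\in J_p}x^b\bigl(A_{(a,b)}h\bigr)^p.\]
Clearly
\begin{equation}\label{eqn:semilinear}
A_\sigma(g^ph)=g\,A_\sigma h\qquad(\sigma\in\Sigma,\ g,h\in K).
\end{equation}
For a word $w=w_{t-1}\cdots w_0\in\Sigma^t$ let $A_w=A_{w_{t-1}}\circ\cdots\circ A_{w_0}$, so that words are read from the right.
If $w_i=(a_i,b_i)$, we identify $w$ with the pair $(n,j)$, where $n=\sum a_ip^i$ and $j=\sum b_ip^i$.
Induction on $t$ gives, for $q=p^t$ and $0\le n<q$,
\begin{equation}\label{eqn:expansion}
f^nh=\sum_{j\in J_q}x^j\bigl(A_{(n,j)}h\bigr)^q.
\end{equation}
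We say that $w$ \emph{kills} $h$ if $A_wh=0$.
Let $S_t(h)$ be the number of words of length $t$ that do not kill $h$.
Then
\begin{equation}\label{eqn:S}
S_t(h)=\sum_{0\le n<q}\norm{f^nh}_q
\quad\text{and}\quad
S_{t+m}(h)=\sum_{w\in\Sigma^t}S_m(A_wh).
\end{equation}
Each $A_\sigma$ maps $\cP_{k-1}$ into itself, because $(p-1)k+k-1<pk$.
By~\eqref{eqn:expansion} we have $\wt(f^n)=\sum_j\wt(A_{(n,j)}1)$, and therefore
\[S_t(1)\le N_f(p^t)\le k^dS_t(1).\]

Now $S_t(1)$ counts the paths of length $t$ starting at $1$ in a finite directed multigraph.
Its vertices are the nonzero polynomials $A_w1$, up to constant factors, and its edges are given by the letters.
The graph is strongly connected, since for large $t$ the words $(0,j)$ map a polynomial to its coefficients.
The Perron--Frobenius theorem thus yields Theorem~0 in any number of variables, together with the formula
\[\lambda(f)=\lim_{t\to\infty}S_t(1)^{1/t}.\]
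From the second identity in~\eqref{eqn:S} we obtain, for every $m\ge1$,
\begin{equation}\label{eqn:min}
\lambda(f)^m\ge\min\bigl\{S_m(h):h=A_w1\ne0\text{ for some word }w\bigr\}.
\end{equation}

\subsection{The polynomials $1+x+\cdots+x^{r-1}$}\label{sec:examples}
Let $p=2$ and $d=1$, and write $[u]=(1+x^u)/(1+x)$, so that $[0]=0$.
Take $f=[r]$ with $r\ge3$ odd, and let $1\le u<r$.
Splitting $[u]$ and
\[f\cdot[u]=\frac{1+x^u+x^r+x^{r+u}}{(1+x)^2}\]
into their even and odd parts, we find that the four polynomials $A_\sigma[u]$ are, up to monomial factors,
\begin{equation}\label{eqn:intervals}
\begin{aligned}
&\Bigl[\frac u2\Bigr],\ \Bigl[\frac u2\Bigr],\ \Bigl[\frac u2\Bigr],\ \Bigl[\frac u2\Bigr]&&\text{for even }u,\\
&\Bigl[\frac{u+1}2\Bigr],\ \Bigl[\frac{u-1}2\Bigr],\ \Bigl[\frac{r+u}2\Bigr],\ \Bigl[\frac{r-u}2\Bigr]&&\text{for odd }u.
\end{aligned}
\end{equation}
For $r=3,5,7$ these transitions are tabulated in~\cite{FSB2008}.
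If $r=3$, then $[1]$ leads to $[1],0,[2],[1]$, and $[2]$ leads to four copies of $[1]$.
Hence $\lambda^2=2\lambda+4$, that is, $\lambda=1+\sqrt5$.

\section{Results}\label{sec:main}
\subsection{The two smallest growth rates modulo $2$}\label{sec:small}
In this section $p=2$ and, except in Corollary~\ref{cor:several}, $d=1$.
In view of~\eqref{eqn:similar} it is enough to study polynomials such that
\begin{equation}\label{eqn:reduced}
f(0)=1,\qquad k=\deg f\ge1,\qquad f\text{ is not a proper power}.
\end{equation}
Write $f=f_0^2+xf_1^2$.
By~\eqref{eqn:reduced} both $f_0$ and $f_1$ are nonzero.

Although the maps $A_\sigma$ are additive, we will work with the multiplicative structure of $K$.
The group $K^\times$ is free abelian on the irreducible polynomials.
The multiplicities of the irreducible factors of $f$ have no common divisor, so $x$ and $f$ are part of a basis.
Consequently
\[G=K^\times/\langle x,f\rangle\]
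is a free abelian group, which we write additively.
The elements of $2G$ are called \emph{even}, all others \emph{odd}.
Note that a nonzero polynomial of degree less than $k$ has class $0$ only if it is a monomial.
Let $\varphi_0,\varphi_1\in G$ be the classes of $f_0$ and $f_1$.

If $g\in G$ is the class of $h$, let $\cC(g)$ be the multiset formed by the classes of those $A_\sigma h$, $\sigma\in\Sigma$, that are nonzero.
Its elements are the \emph{children} of $g$.
Let $\Omega\subseteq G$ be the set of descendants of $0$.
\begin{lemma}\label{lem:children}
The multiset $\cC(g)$ does not depend on the choice of $h$.
Moreover, the following statements hold.
\begin{enumerate}[(a)]
\item $\cC(g+2g')=\cC(g)+g'$ for all $g,g'\in G$.
\item $\cC(0)=\{0,\varphi_0,\varphi_1\}$, and each odd element has four children.
\item Each element of $\Omega$ is the class of a polynomial of degree less than $k$ and has $0$ as a descendant.
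\item There is a function $V:\Omega\to(0,\infty)$ such that
\[\lambda(f)V(g)=\sum_{g'\in\cC(g)}V(g')\qquad(g\in\Omega),\]
and we have $\lambda(f)<4$.
\end{enumerate}
\end{lemma}
So even elements have three children and odd elements have four, and a lower bound for $\lambda(f)$ has to come from a supply of odd elements.
\begin{example}
If $\varphi_0$ or $\varphi_1$ is odd, then each even element has an odd child.
This happens for $f=1+x+x^2$, where $f_0=1+x$.
For $f=1+x+x^{2^{s+1}}$, however, we have $f_0=(1+x)^{2^s}$ and $f_1=1$.
Here the three children of an even element are congruent modulo $2^sG$, and it takes $s$ further generations until the difference between them affects any parity.
\end{example}
We deal with this delay by postponing the choice between the three children until it matters.
Assume that $(\varphi_0,\varphi_1)\neq(0,0)$.
Since $G$ is free, there is a largest $s\ge0$ such that
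\[\varphi_0=2^s\psi_0\quad\text{and}\quad\varphi_1=2^s\psi_1\]
for some $\psi_0,\psi_1\in G$.
At least one of $\psi_0,\psi_1$ is odd.
Let $\Psi$ be the multiset $\{0,\psi_0,\psi_1\}$.
For $g\in G$ and $I\subseteq\{0,\ldots,s\}$, the \emph{members} of the pair $(g,I)$ are the $3^{\abs I}$ elements
\[g+\sum_{i\in I}2^i\delta_i,\qquad\delta_i\in\Psi,\]
counted with multiplicity.
We call $(g,I)$ a \emph{family} with \emph{base} $g$ if all of its members lie in $\Omega$.
The base is a member, so there are only finitely many families.
Writing $\lambda=\lambda(f)$, we set
\[W(g,I)=\lambda^{-\abs I}\sum_{g'\text{ member of }(g,I)}V(g').\]
If $0\notin I$, let $I^-=\{i-1:i\in I\}$.
\begin{proposition}\label{prp:families}
Let $(g,I)$ be a family.
Then
\begin{align}
W(g,I)&=W\bigl(g/2,\,I^-\cup\{s\}\bigr)&&\text{if $0\notin I$ and $g$ is even},\label{eqn:even}\\
W(g,I)&=\frac1\lambda\sum_{g'\in\cC(g)}W(g',I^-)&&\text{if $0\notin I$ and $g$ is odd},\label{eqn:odd}\\
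W(g,I)&=\frac1\lambda\sum_{\delta\in\Psi}W\bigl(g+\delta,\,I\setminus\{0\}\bigr)&&\text{if $0\in I$},\label{eqn:split}
\end{align}
and all pairs on the right hand sides are families.
\end{proposition}
The coefficients in these identities do not involve $s$.
For this reason they lead to a bound that is uniform in $f$.
\begin{theorem}\label{thm:small}
Assume that $f\in\dF_2[x]$ has at least two terms.
Then exactly one of the following holds, where $u\ge0$ and $c,e\ge1$ denote integers.
\begin{enumerate}[(a)]
\item $f=x^u(1+x^e)^c$ and $\lambda(f)=3$.
\item $f=x^u(1+x^e+x^{2e})^c$ and $\lambda(f)=1+\sqrt5$.
\item $\lambda(f)>1+\sqrt5$.
\end{enumerate}
\end{theorem}
\begin{proof}
The values of $\lambda(f)$ in (a) and (b) follow from~\eqref{eqn:similar}, Glaisher's formula and Section~\ref{sec:examples}.
We may assume~\eqref{eqn:reduced}.
If $\varphi_0=\varphi_1=0$, then $f_0$ and $f_1$ are monomials, and we are in case~(a).
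Suppose from now on that this is not so.

\emph{The inequality.}
Let $\omega>0$ be the minimum of $W$, and call a family \emph{minimal} if it attains this value.
By~\eqref{eqn:odd},
\begin{equation}\label{eqn:oddgain}
W(g,I)\ge4\omega/\lambda>\omega\qquad\text{if $0\notin I$ and $g$ is odd}.
\end{equation}
A minimal family with $0\notin I$ therefore has an even base, and~\eqref{eqn:even} turns it into a minimal family with a larger value of $\abs I$.
Hence there is a minimal family $(g,I)$ with $0\in I$.
At least one of $g$, $g+\psi_0$, $g+\psi_1$ is odd, so~\eqref{eqn:split} and~\eqref{eqn:oddgain} give
\begin{equation}\label{eqn:golden}
\lambda\omega\ge2\omega+4\omega/\lambda.
\end{equation}
Thus $\lambda^2\ge2\lambda+4$, which means $\lambda\ge1+\sqrt5$.

\emph{Minimal families in the case of equality.}
Assume that $\lambda=1+\sqrt5$.
Then~\eqref{eqn:golden} is an equality, and we conclude the following for every minimal family $(g,I)$ with $0\in I$.
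\begin{enumerate}
\item[$(*)$] Exactly one of the three families on the right of~\eqref{eqn:split} has an odd base.
The other two are minimal, and so are the four families obtained by applying~\eqref{eqn:odd} to the one with odd base.
\end{enumerate}
Define a \emph{step} as follows: if $0\in I$, first pass to one of the families on the right of~\eqref{eqn:split}; then, in any case, pass to one of the families on the right of~\eqref{eqn:even} or~\eqref{eqn:odd}, whichever applies.
By~$(*)$, \eqref{eqn:even} and~\eqref{eqn:oddgain}, each step leads from a minimal family to a minimal family.

Given a member $g'$ with parameters $(\delta_i)_{i\in I}$ and a child of $g'$, Lemma~\ref{lem:children} allows us to perform a step so that this child is a member of the new family.
The parameter $\delta_0$, if present, is absorbed into the base, and each remaining $\delta_i$ becomes the parameter with index $i-1$.
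If $g'$ is even, the child has the form $g'/2+2^s\delta$ with $\delta\in\Psi$, and $\delta$ is the new parameter with index $s$.

Start from any member of a minimal family and follow a line of descent to $0$.
Then pass $s+1$ more times from $0$ to its child $0$, each time with new parameter $\delta=0$.
At the end the index set is $I_0=\{0,\ldots,s\}$, all parameters are zero, and the member is $0$.
Therefore $(0,I_0)$ is a minimal family.

\emph{Determination of $f$.}
Applying~$(*)$ to $(0,I_0)$, we see that one of $\psi_0,\psi_1$ is odd and the other is even.
Call them $\psi$ and $\psi'$ respectively.
The base $g$ of any minimal family $(g,I)$ is even: for $0\notin I$ we saw this above, and for $0\in I$ it follows from~$(*)$, since otherwise both $g$ and $g+\psi'$ would be odd.
By~$(*)$ and~\eqref{eqn:even}, the element $g/2$ is again the base of a minimal family.
Hence $g$ is divisible by all powers of $2$, so $g=0$.
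Using~$(*)$ for $(0,I_0)$ once more, we obtain
\[\psi'=0\qquad\text{and}\qquad\cC(\psi)=\{0,0,0,0\}.\]
The element $\psi$ is a member of $(0,I_0)$, so it is the class of a polynomial $h$ of degree less than $k$.
The four polynomials $A_\sigma h$ have degree less than $k$ and class $0$, so they are monomials.
It follows that
\[h=x^u(1+x^e)\quad\text{and}\quad fh=x^u(1+x^{e'})\]
with odd $e<e'$.
Since $1+x^e$ divides $1+x^{e'}$, we have $e'=re$ with $r\ge3$ odd, and $f=1+x^e+\cdots+x^{(r-1)e}$.
Thus $f_0$ and $f_1$ have $(r+1)/2$ and $(r-1)/2$ terms respectively.
One of them is a monomial, because $\psi'=0$.
This forces $r=3$.
\end{proof}
Additional variables do not produce further exceptions.
\begin{corollary}\label{cor:several}
If the exponents of $f\in\dF_2[x_1,\ldots,x_d]$ do not lie on a line, then $\lambda(f)>1+\sqrt5$.
\end{corollary}
\begin{proof}
Choose $\theta\in(0,\infty)^d$ with rationally independent coordinates, and order the exponents $v_1,v_2,\ldots$ of $f$ by increasing value of $\theta\cdot v_i$.
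If $v_i$ is not on the line through $v_1$ and $v_2$, then the quotient of $\theta\cdot(v_i-v_1)$ by $\theta\cdot(v_2-v_1)$ is not an integer.
This fact and the strict ordering persist under small perturbations and under scaling of $\theta$, so we may replace $\theta$ by a vector of positive integers.
For $g(x)=f(x^{\theta_1},\ldots,x^{\theta_d})$ we have $\wt(g^n)\le\wt(f^n)$, hence $\lambda(g)\le\lambda(f)$.

In cases (a) and (b) of Theorem~\ref{thm:small} we can take $c$ odd by changing~$e$.
Then the two lowest exponents are $u$ and $u+e$, and all exponents are congruent to $u$ modulo $e$.
Hence $g$ belongs to case~(c).
\end{proof}

\subsection{The smallest growth rate for arbitrary primes}\label{sec:pascal}
Let $p$ be any prime and $d=1$.
The following lemma is a form of the weight-retaining property~\cite{MCJ1973}.
We include a short proof in Section~\ref{sec:proofs}.
\begin{lemma}\label{lem:weight}
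Assume that the nonzero polynomial $g\in\dF_p[x]$ vanishes to order exactly $\nu\ge0$ at a nonzero point $\alpha\in\overline{\dF}_p$.
If $\nu_0,\nu_1,\ldots$ are the base-$p$ digits of $\nu$, then
\[\norm g_{p^t}\ge\prod_{0\le i<t}(\nu_i+1).\]
\end{lemma}
\begin{theorem}\label{thm:pascal}
If $f\in\dF_p[x]$ has at least two terms, then $\lambda(f)\ge\binom{p+1}2$.
Equality holds if and only if $f$ is a monomial times a power of a binomial.
\end{theorem}
\begin{proof}
Write $\tau=\binom{p+1}2$ and $k=\deg f$.
Powers of binomials have growth rate $\tau$ by Fine's formula and~\eqref{eqn:similar}.
For the rest we may assume that $f(0)=1$ and that $f$ is not a $p$-th power.
Then $f$ has a root $\alpha\ne0$ whose multiplicity $\mu$ is prime to $p$.
Let $h\ne0$ be a polynomial of order $\nu$ at $\alpha$.
As $n$ runs through the residues modulo $q=p^t$, so does the order $\mu n+\nu$ of $f^nh$.
Lemma~\ref{lem:weight} and~\eqref{eqn:S} give $S_t(h)\ge\tau^t$, and therefore $\lambda(f)\ge\tau$.

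Assume that $\lambda(f)=\tau$.
By~\eqref{eqn:S} we have $S_{t+1}(h)\ge\tau S_t(h)$, so a strict inequality $S_t(h)>\tau^t$ persists for all larger $t$.
If this happened for each of the finitely many nonzero $h\in\cP_{k-1}$, then~\eqref{eqn:min} would give $\lambda(f)>\tau$.
So there is an $h$ with $S_t(h)=\tau^t$ for all $t$.
For this $h$, Lemma~\ref{lem:weight} is sharp for all $f^nh$ with $n<q$, and hence for all $n\ge0$, as both sides depend only on $n\bmod q$.

Given $q>1$, choose $n,c\ge1$ with $\mu n+\nu\equiv0$ and $\mu c\equiv1\pmod q$.
Then $\norm{f^nh}_q=1$, so $f^nh$ is a monomial times a $q$-th power, and
\[\norm{f^c}_q=\norm{f^{n+c}h}_q=2.\]
Let $g\in1+x\dF_p[[x]]$ be the $\mu$-th root of $f$.
Since $g^q\equiv1\pmod{x^q}$, we have $f^c\equiv g\pmod{x^q}$, so $g$ has at most two terms of degree less than $q$.
As $q$ is arbitrary and $g\ne1$, the series $g$ is a binomial.
\end{proof}

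\subsection{The growth rate of a typical polynomial}\label{sec:large}
Now $p$ and $d$ are arbitrary, and $f\neq0$.
We want to show that few words kill a given $h\ne0$, and we need this for all $h$ at once.
To this end we regard killing as a linear condition over the infinite field $K^q$.

Let $q=p^t$.
For $w=(n,j)\in\Sigma^t$ define
\[\ell_w:K\to K^q,\qquad\ell_w(h)=(A_wh)^q.\]
By~\eqref{eqn:expansion} this is the coordinate of $f^nh$ at $x^j$.
It is a nonzero linear form on the $q^d$-dimensional $K^q$-vector space $K$.
For $Z\subseteq\Sigma^t$ let $\rk Z$ be the dimension of the span of the forms $\ell_w$ with $w\in Z$.
For $t\ge1$ and $0\le a<p$ let $Z_a$ consist of those $(n,j)\in Z$ for which $n\equiv a\pmod p$.
We call $f$ \emph{$(t,\varepsilon)$-transversal} if
\begin{equation}\label{eqn:transversal}
\rk Z\ge(1-\varepsilon)\sum_{0\le a<p}\rk Z_a
\end{equation}
holds for every set $Z\subseteq\Sigma^t$ whose words kill a common nonzero element of~$K$.

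The proof of our second theorem has two parts.
The first says that most polynomials are transversal, even if $p^t$ is almost as large as the degree.
\begin{proposition}\label{prp:transversal}
Let $t\ge1$, $q=p^t\le k$ and $0<\varepsilon<1$.
Set $D=\lfloor k/q\rfloor^d$ and
\[\eta=q^{10d}p^{-\varepsilon D/(p-1)}.\]
If $\eta\le1/2$, then the nonzero polynomials that are not $(t,\varepsilon)$-transversal make up a proportion of at most $2\eta$ of $\cP_k$.
\end{proposition}
The second part is an inequality of Kraft type.
For $h\ne0$ and $t\ge1$, let $E_t(h)$ be the number of words $w_{t-1}\cdots w_0$ that kill $h$ while $w_{t-2}\cdots w_0$ does not.
Trivially $\sum_tE_t(h)p^{-(d+1)t}\le1$.
Transversality lets us replace $d+1$ by $d$.
\begin{proposition}\label{prp:kraft}
Assume that $f$ is $(t,\varepsilon_t)$-transversal for $1\le t\le m$, where $\varepsilon_t\ge0$ and $\varepsilon_1+\cdots+\varepsilon_m\le1/4$.
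Then for all $h\in K^\times$,
\[\sum_{1\le t\le m}E_t(h)p^{-dt}\le\frac43.\]
\end{proposition}
\begin{theorem}\label{thm:large}
Let $p$ be a prime and $d\ge1$.
There is a constant $C$ such that the following holds for all $k\ge2$.
\begin{enumerate}[(a)]
\item Each nonzero $f\in\cP_k$ satisfies
\[\lambda(f)\le p^{d+1}\Bigl(1-\frac1{8pk}\Bigr).\]
\item A proportion of at least $1-1/k$ of the polynomials $f\in\cP_k$ satisfies
\[\lambda(f)\ge p^{d+1}\Bigl(1-C\,\frac{(\log k)^{1/d}}k\Bigr).\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\pi_t=S_t(1)p^{-(d+1)t}$ be the probability that a uniformly random word of length $t$ does not kill $1$.
Then $\pi_t^{1/t}\to\lambda(f)/p^{d+1}$.

(a) Let $s$ be minimal such that $p^s\ge2k$.
A polynomial in $\cP_{k-1}$ has at most $k^d\le p^{ds}/2$ terms, so it is killed by at least half of the $p^{ds}$ words $(0,j)$ of length $s$.
Let $X_t(n)$ be the number of occurrences of factors $c\,0^s$ with $c\ne0$ in the base-$p$ expansion $n_{t-1}\cdots n_0$ of $n\bmod p^t$.
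These occurrences are disjoint.
Choosing the digits of $j$ from right to left, we obtain $\norm{f^n}_{p^t}\le p^{dt}2^{-X_t(n)}$ for $n<p^t$.
Hence $\pi_t\le y_t$, where $y_t$ is the mean of $2^{-X_t(n)}$ over $n<p^t$.

For $t>s$ we have $X_t=X_{t-1}$, unless $n_{t-1}\ne0$ and $n_{t-2}=\cdots=n_{t-s-1}=0$.
In the latter case $X_t-1=X_{t-1}=X_{t-s-1}$.
Since $y_t$ is nonincreasing and $p^s<2pk$, it follows that
\[y_t=y_{t-1}-\frac{p-1}{2p^{s+1}}\,y_{t-s-1}\le\Bigl(1-\frac1{8pk}\Bigr)y_{t-1}.\]
This proves (a).

(b) By enlarging $C$ we may assume that $k$ is large.
Set
\[B=(p-1)(10d+2)\log_pk,\]
and let $m$ be the largest integer such that $(2p^m/k)^d\le1/(8B)$.
Then $m\ge1$, $p^m\le k$, and
\begin{equation}\label{eqn:m}
p^{-m}<2p\,(8B)^{1/d}/k.
\end{equation}
For $1\le t\le m$ let $\varepsilon_t=B\lfloor k/p^t\rfloor^{-d}$.
We have $\varepsilon_t\le B(2p^t/k)^d$, and therefore $\varepsilon_1+\cdots+\varepsilon_m\le1/4$.
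With this choice, the number $\eta$ in Proposition~\ref{prp:transversal} is at most $k^{-2}$.
Thus, outside a subset of $\cP_k$ of proportion at most $2mk^{-2}+p^{-(k+1)^d}\le1/k$, the polynomial $f$ is nonzero and satisfies the hypothesis of Proposition~\ref{prp:kraft}.

Fix such an $f$, and let $h\ne0$.
A random word of length $m$ kills $h$ with probability
\[\sum_{1\le t\le m}E_t(h)p^{-(d+1)t}\le\frac4{3p}\le\frac23,\]
and it does so only at its last letter with probability
\[E_m(h)p^{-(d+1)m}\le\tfrac43\,p^{-m}.\]
For $t\ge m$ we apply these two estimates to the nonzero elements $h=A_w1$, where $w\in\Sigma^{t-m}$.
This gives $\pi_t\ge\pi_{t-m}/3$ and
\[\pi_{t-1}-\pi_t\le\tfrac43\,p^{-m}\pi_{t-m}\le4p^{-m}\pi_t.\]
Consequently $\lambda(f)/p^{d+1}\ge(1+4p^{-m})^{-1}\ge1-4p^{-m}$, and~\eqref{eqn:m} completes the proof.
\end{proof}
The corollary in the introduction is the case $p=2$, $d=1$.
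If we settle for slower convergence, the polynomials of Section~\ref{sec:examples} provide explicit examples for Conjecture~(C).
\begin{proposition}\label{prp:explicit}
Let $p=2$ and let $r\ge9$ be odd.
Then
\[\log_2\lambda\bigl(1+x+\cdots+x^{r-1}\bigr)\ge2-\frac3{\lfloor\log_2r\rfloor-2}.\]
\end{proposition}
\begin{proof}
We regard~\eqref{eqn:intervals} as a random walk on $\{0,\ldots,r-1\}$ that is absorbed at $0$.
Let $m=\lfloor\log_2r\rfloor-2$ and $\Delta(u)=\min(u,r-u)$.
Each transition $u\to u'$ satisfies $\Delta(u')\ge\lfloor\Delta(u)/2\rfloor$.

Start at any $u\neq0$.
The walk is halved until it reaches an odd value.
From there it jumps beyond $r/2$ with probability $1/4$, and then, with probability at least $1/2$, it moves to a point between $\lfloor r/4\rfloor$ and $r/2$.
At such a point $\Delta\ge2^m$, so the walk is not absorbed in the next $m$ steps.
Hence $S_m([u])\ge4^m/8$ for $1\le u<r$, and~\eqref{eqn:min} yields $\lambda^m\ge4^m/8$.
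\end{proof}
\begin{remark}
Some condition on $r$ is needed here, since $1+x+\cdots+x^{r-1}$ is a power of $1+x$ when $r$ is a power of $2$.
\end{remark}
\begin{remark}
We do not know whether the factor $(\log k)^{1/d}$ in Theorem~\ref{thm:large} can be removed.
It enters through Proposition~\ref{prp:transversal}, which requires $D\gg\log k$.
We also leave open the second smallest growth rate for odd $p$, as well as Garbe's question~\cite{G2013} whether $\lambda(f)$ determines $f\in\dF_2[x]$ up to reversal and the operations in~\eqref{eqn:similar}.
Theorem~\ref{thm:small} answers this question for the values $3$ and $1+\sqrt5$ only.
\end{remark}

\section{Proofs}\label{sec:proofs}
\begin{proof}[Proof of Lemma~\ref{lem:children}]
For $h\in K$ write $h=h_0^2+xh_1^2$.
The four elements $A_\sigma h$ are $h_0$, $h_1$, $(fh)_0$ and $(fh)_1$.
We have
\[(xh)_0=xh_1,\qquad(xh)_1=h_0,\qquad(f^2h)_b=fh_b.\]
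So replacing $h$ by $xh$ or by $fh$ permutes these four elements, up to factors $x$ and $f$.
This shows that $\cC(g)$ is well defined.

Part (a) follows from~\eqref{eqn:semilinear}.
For $h=1$ the four elements are $1,0,f_0,f_1$.
If $A_{(a,b)}h=0$, then $f^ah\in x^{1-b}K^2$, and the class of $h$ is even.
This proves~(b).

The set $\Omega$ consists of the classes of the nonzero polynomials $A_w1$, so (c) follows from Section~\ref{sec:rec}.
Thus $\Omega$, with an edge from each element to each of its children, is a finite strongly connected multigraph, in which $S_t(1)$ paths of length $t$ start at $0$.
The Perron--Frobenius eigenvalue of its adjacency matrix is therefore $\lambda(f)$, and we take for $V$ a positive eigenvector.
The matrix is irreducible, its row sums are at most $4$, and the row of $0$ has sum $3$.
Hence $\lambda(f)<4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:families}]
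Identity~\eqref{eqn:split} is obtained by sorting the members according to $\delta_0$.
Assume that $0\notin I$.
By Lemma~\ref{lem:children}(a), the children of the member $g+\sum_{i\in I}2^i\delta_i$ are the elements
\[g'+\sum_{i\in I}2^{i-1}\delta_i,\qquad g'\in\cC(g).\]
If $g$ is odd, the children of all members of $(g,I)$, taken together and with multiplicity, are therefore the members of the four pairs $(g',I^-)$.
If $g$ is even, then
\[\cC(g)=g/2+\cC(0)=\{g/2+2^s\delta:\delta\in\Psi\}.\]
Since $s\notin I^-$, the children of all members are in this case the members of $(g/2,I^-\cup\{s\})$.

The set $\Omega$ is closed under taking children, so these pairs are families.
Summing the identity of Lemma~\ref{lem:children}(d) over the members of $(g,I)$ and dividing by $\lambda^{\abs I+1}$, we obtain~\eqref{eqn:even} and~\eqref{eqn:odd}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
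We use induction on $t$; for $t=0$ both sides equal $1$.
Write $g=\sum_{b<p}x^bg_b^p$, and let $e$ be the least order at $\alpha$ of the polynomials $g_b$.
Then
\[\frac g{(x-\alpha)^{pe}}\equiv\sum_{0\le b<p}c_bx^b\pmod{(x-\alpha)^p},\]
where the constant $c_b\in\overline{\dF}_p$ is nonzero precisely if $g_b$ has order $e$.
The right hand side is a nonzero polynomial of degree less than $p$, so its order at $\alpha$ is less than $p$.
It follows that this order is $\nu_0$ and that $e=\lfloor\nu/p\rfloor$.

Applying powers of $x\frac{d}{dx}$ to the right hand side, we get $\sum_bb^ic_b\alpha^b=0$ for $0\le i<\nu_0$.
By Vandermonde's determinant, at least $\nu_0+1$ of the $c_b$ are nonzero.
So at least $\nu_0+1$ of the $g_b$ have order $\lfloor\nu/p\rfloor$, and the statement follows from $\norm g_{p^t}=\sum_b\norm{g_b}_{p^{t-1}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:transversal}]
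Write $L=K^q$ and $Q=q^d$.
We identify an element of $K$ with its coordinate vector in $L^{J_q}$; in particular $f=\sum_{i\in J_q}F_ix^i$ with $F_i\in L$.
If $f$ is uniformly distributed in $\cP_k$, then the $F_i$ are independent, and each of them is uniformly distributed on a set of at least $p^D$ elements.
We will show that a loss of rank forces the point $(F_i)$ to be a nonsingular solution of many polynomial equations.

Let $Y=(Y_i)_{i\in J_q}$ be indeterminates.
For $w=(n,j)\in\Sigma^t$ and $i\in J_q$ define $M_{w,i}\in L[Y]$ by
\[x^i\Bigl(\sum_{i'\in J_q}Y_{i'}x^{i'}\Bigr)^n=\sum_{j\in J_q}M_{(n,j),i}(Y)\,x^j.\]
These polynomials have degree less than $q$ and do not depend on $f$.
At a point $f\neq0$, the value of $M_{w,i}$ is $\ell_w(x^i)$, and its derivative in the direction $\phi\in K$ is
\begin{equation}\label{eqn:derivative}
\dot M_{w,i}(\phi)=n_w\,\ell_w(x^i\phi/f),
\end{equation}
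where $n_w$ denotes the first component of $w=(n,j)$.

Assume that $f\neq0$ is not $(t,\varepsilon)$-transversal.
Let $Z$ be a set violating~\eqref{eqn:transversal} whose words kill $h\ne0$.
Discarding words without changing the span belonging to any $Z_a$, we may assume that the forms belonging to each $Z_a$ are linearly independent.
Set $z=\abs Z$ and $r=\rk Z$.
Then $1\le r<Q$ and $z-r>\varepsilon z$.

\emph{Relations between the forms.}
Let
\[R=\Bigl\{u\in L^Z:\sum_{w\in Z}u_w\ell_w=0\Bigr\},\]
which has dimension $z-r$.
Let $\Theta$ be the endomorphism of $L^Z$ that multiplies the coordinate $u_w$ by $n_w$, and set
\[R_i=\{u\in L^Z:u,\Theta u,\ldots,\Theta^iu\in R\}.\]
If $u\in R_{p-1}$, then $R$ contains $\bigl(1-(\Theta-a)^{p-1}\bigr)u$, which is the restriction of $u$ to $Z_a$.
By linear independence this restriction vanishes for each $a$, so $R_{p-1}=0$.
On the other hand, $R_{i+1}$ is the kernel of the map $R_i\to R/R_1$ given by $u\mapsto\Theta^iu$.
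Hence $\dim R\le(p-1)\dim(R/R_1)$, and
\begin{equation}\label{eqn:kappa}
\dim(R/R_1)\ge\kappa\coloneqq\Bigl\lceil\frac{\varepsilon z}{p-1}\Bigr\rceil.
\end{equation}

\emph{Equations for $f$.}
The matrix $M=(M_{w,i})_{w\in Z,\,i\in J_q}$ has rank $r$ at $f$.
After reordering rows and columns we write
\[M=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},\]
where the $r\times r$ block $M_{11}$ is invertible at $f$.
Consider the minors of order $r+1$ obtained by adding one row and one column to $M_{11}$.
These \emph{bordered minors} are polynomials in $Y$ of degree at most $(r+1)q\le Q^2$, and they are the entries of
\[\det(M_{11})\bigl(M_{22}-M_{21}M_{11}^{-1}M_{12}\bigr).\]
The bracket vanishes at $f$.
The derivative of the whole expression at $f$ in the direction $\phi$ is therefore
\[\det(M_{11})\begin{pmatrix}-M_{21}M_{11}^{-1}&\mathrm{Id}\end{pmatrix}\dot M(\phi)\begin{pmatrix}-M_{11}^{-1}M_{12}\\\mathrm{Id}\end{pmatrix},\]
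where the blocks are evaluated at $f$.
The rows of the left matrix form a basis of $R$.
The columns of the right matrix form a basis of the kernel of $M$ at $f$, and this kernel contains $h$.
By~\eqref{eqn:derivative}, the span of the differentials of the bordered minors at $f$ thus contains all linear forms
\[\phi\mapsto\sum_{w\in Z}u_wn_w\,\ell_w(h\phi/f),\qquad u\in R.\]
Since $K$ is a field, $\phi\mapsto h\phi/f$ is a bijection of $K$.
So the displayed form vanishes if and only if $\Theta u\in R$, that is, $u\in R_1$.
By~\eqref{eqn:kappa} the span has dimension at least $\kappa$.
Consequently there are $\kappa$ bordered minors, all vanishing at $f$, and $\kappa$ of the variables $Y_i$, such that the corresponding Jacobian determinant does not vanish at $f$.

\emph{The union bound.}
Fix $z\ge1$, which determines $\kappa\le z$; note that $z\le\abs{\Sigma^t}=qQ\le Q^2$.
There are at most $Q^{2z}$ choices for the ordered list of rows, $z\le Q^z$ choices for $r$, and $Q^z$ choices for the columns of $M_{11}$.
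There are at most $(zQ)^\kappa\le Q^{3z}$ choices for the $\kappa$ minors and $Q^z$ for the $\kappa$ variables.
This makes at most $Q^{8z}$ choices in total.

Fix one of them, and fix the coordinates $F_i$ that do not belong to the chosen variables.
We are left with $\kappa$ equations of degree at most $Q^2$ in $\kappa$ unknowns.
A solution with nonzero Jacobian determinant is isolated.
By B\'ezout's inequality~\cite[Example~12.3.1]{Fu1998}, the number of isolated solutions over an algebraic closure of $L$ is at most the product of the degrees, hence at most $Q^{2\kappa}\le Q^{2z}$.
The remaining coordinates of $f$ equal a given solution with probability at most $p^{-D\kappa}$.
The proportion to be estimated is therefore at most
\[\sum_{z\ge1}Q^{10z}p^{-\varepsilon Dz/(p-1)}=\sum_{z\ge1}\eta^z\le2\eta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:kraft}]
For $h\in K$ and $t\ge0$ let $Z(t,h)$ be the set of words of length $t$ that kill $h$, and define
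\[\rho_t(h)=p^{-dt}\rk Z(t,h)\le1.\]
We have $\rho_t(0)=1$, since the forms belonging to the words $(0,j)$ are the coordinate forms.
Moreover, $\rho_0(h)=0$ for $h\ne0$.

Let $1\le t\le m$, $q=p^t$ and $h\ne0$, and fix a digit $a$.
The set $Z(t,h)_a$ consists of the words $v\,(a,b)$ with $b\in J_p$ and $v\in Z(t-1,A_{(a,b)}h)$.
Let $U_b$ be the common kernel of the forms belonging to $Z(t-1,A_{(a,b)}h)$; it is a vector space over $K^{q/p}$.
The common kernel of the forms belonging to $Z(t,h)_a$ is then
\[\bigl\{g\in K:A_{(a,b)}g\in U_b\text{ for all }b\bigr\}=f^{-a}\bigoplus_{b\in J_p}x^b\,\{u^p:u\in U_b\}.\]
Its dimension over $K^q$ is the sum of the dimensions of the $U_b$ over $K^{q/p}$.
Passing to codimensions, we obtain
\[\rk Z(t,h)_a=\sum_{b\in J_p}\rk Z\bigl(t-1,A_{(a,b)}h\bigr).\]
Together with~\eqref{eqn:transversal} this gives
\begin{equation}\label{eqn:rho}
\rho_t(h)\ge(1-\varepsilon_t)\,p^{-d}\sum_{\sigma\in\Sigma}\rho_{t-1}(A_\sigma h)\qquad(h\ne0).
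\end{equation}

Now set $H_t(h)=\sum_{1\le i\le t}E_i(h)p^{-di}$ for $h\ne0$, and $H_t(0)=1$.
Then $H_0=\rho_0$.
Sorting the words by their rightmost letter, we get
\[H_t(h)=p^{-d}\sum_{\sigma\in\Sigma}H_{t-1}(A_\sigma h)\qquad(h\ne0).\]
Comparison with~\eqref{eqn:rho} shows by induction that
\[\rho_t(h)\ge(1-\varepsilon_1)\cdots(1-\varepsilon_t)\,H_t(h)\]
for all $h\in K$ and $t\le m$.
The product is at least $3/4$ and $\rho_m(h)\le1$, so $H_m(h)\le4/3$.
\end{proof}

\end{document}
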